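\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}_2}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stochastic 3D Navier--Stokes equations in $\HH^{1/2}$]
{A Short Proof of Global Well-posedness for the Stochastic Forced
3D Navier--Stokes Equations in $\HH^{1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
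Hong, Li and Liu proved that the 3D Navier--Stokes equations on the torus,
forced by a transport noise and a sufficiently strong nonlocal noise, are
globally well-posed for all initial values in the critical space $\HH^{1/2}$.
We give a short proof of this theorem by showing that the Galerkin
approximations are Cauchy in probability in the solution space. The main step
bounds the limiting size of the truncation error by two thirds of itself. The
proof needs no tightness, no change of probability space, no Yamada--Watanabe
theorem and no estimate above the critical regularity, and it removes two of
the four assumptions on the nonlocal noise. Under a stronger condition, the
same energy estimate gives exponential decay and a unique invariant measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background of Navier--Stokes equations}

\subsubsection{Deterministic case}
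The velocity $u$ and pressure $\pi$ of an incompressible fluid of unit
viscosity obey
\[
\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla\pi=0,\qquad \nabla\cdot u=0 .
\]
In three dimensions the Sobolev exponent $1/2$ is critical for the scaling
$u\mapsto\lambda u(\lambda^2t,\lambda\xi)$. At this regularity, Fujita and Kato
\cite{FK} solved the equations for a short time, and for all time if the data
are small.

\subsubsection{Stochastic case}
Random forcing was introduced in \cite{BT73}, and transport noise was derived
from a turbulent Lagrangian flow in \cite{MR04}. For critical data, local
solutions and small-data results can be found in \cite{AV24a,AKX25,AX25}.
Recently Agresti \cite{Ag26} showed that a suitable transport noise gives global
solutions with high probability for large subcritical data, and Ye \cite{Ye26}
extended this to $\HH^{1/2}$. Superlinear It\^o noise can prevent blow-up with
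probability one; for fluid equations with subcritical data, see
\cite{TW22,BMX,HLL24,BZZ26,BFZ26}.

\subsection{Well-posedness}
Hong, Li and Liu \cite{HLL25} obtained such a probability-one result at the
critical regularity. They considered, on the torus $\mathbb{T}^3$,
\begin{equation}\label{sNS}
\left\{
\begin{aligned}
&du+[(u\cdot\nabla)u-\Delta u+\nabla\pi]\,dt
=\sum_{i\ge1}\big[((\zeta_i\cdot\nabla)u-\nabla\tilde\pi_i)\,d\beta_i
+g_i(t,u)\,d\hat\beta_i\big],\\
&\nabla\cdot u=0,\qquad u(0)=x\in\HH^{1/2},
\end{aligned}
\right.
\end{equation}
where the $\beta_i,\hat\beta_i$ are independent Brownian motions. Our purpose is
to give a simpler proof of their main theorem \cite[Theorem 1.1]{HLL25}, under
hypotheses weaker than theirs (Remark \ref{rem:hyp}). Detailed statements are
in Theorems \ref{th:ex} and \ref{th:feller}.

\begin{theorem}\label{th:main}
Assume Hypotheses \ref{h:sigma} and \ref{h:g} of Subsection \ref{sub:frame},
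and let $\gamma\in(1,2)$ be the exponent appearing there.
\begin{enumerate}[(i)]
\item Each $x\in\HH^{1/2}$ gives rise to exactly one strong solution of
\eqref{sNS}, and
\[
\sup_{t\in[0,T]}\E|u(t)|_{1/2}^{2-\gamma}
+\E\int_0^T|u(t)|_{3/2}^{2-\gamma}\,dt<\infty .
\]
\item The solution depends continuously on $x$, in probability. If $g$ does not
depend on $t$, it is a Markov process with a Feller semigroup.
\end{enumerate}
\end{theorem}

The only earlier proof known to us is that of \cite{HLL25}. It establishes an
$\HH^1$-estimate away from $t=0$ and tightness in a nonmetrizable path space,
applies the Jakubowski--Skorokhod theorem, identifies the limit, recovers its
continuity in time, and ends with the Yamada--Watanabe theorem. None of these
steps occurs below.

For $\HH^1$ data and noise of the form $\phi(u)u$, Brze\'zniak, Zhang and Zhou
\cite{BZZ26} avoid tightness in another way: they construct a maximal local
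solution by a fixed point argument and then exclude blow-up. At the critical
level, the local theory of \cite{AV24b} does not directly cover \eqref{sNS},
because the Lipschitz constant of $g$ may involve the top norm $|u|_{3/2}$. Our
proof uses no local theory for the infinite-dimensional equation.

\subsection{Long-time behavior}
Decay and ergodicity are also studied in \cite{HLL25}. They are short
consequences of our construction, and we include them as a complement. Our
assumption for this part agrees with that of \cite{HLL25} up to the value of one
constant (Remark \ref{rem:const}).

\begin{theorem}\label{th:long0}
Under the assumptions of Theorem \ref{th:long}, every solution almost surely
tends to zero in $\HH^{1/2}$ at an exponential rate, and the Dirac mass at zero
is the only invariant measure.
\end{theorem}

\subsection{Nonlocal stochastic forcing}
The motivating example in \cite{HLL25} is
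\begin{equation}\label{example}
g_i(u)=\alpha_i\Big(1+\int_{\mathbb{T}^3}|\nabla u|^2\,d\xi\Big)u .
\end{equation}
Theorem \ref{th:main} applies as soon as $\sum_i\alpha_i^2$ exceeds an absolute
constant (Remark \ref{rem:ex}). Like the convection term, this coefficient is
critical: in the energy estimate it leaves no regularity to spare.

\subsection{Strategy of the proof}
Let $F$ collect the convection term and the two noise coefficients, let $\Pi_n$
be the projection onto frequencies at most $n$, and let $u_m$ be the Galerkin
approximations. The proof has three steps.

\smallskip
$\bullet$ \textbf{Lyapunov bound.} It\^o's formula for $|u|_{1/2}^{2-\gamma}$
bounds $u_m$ in probability in $C([0,T];\HH^{1/2})\cap L^2(0,T;\HH^{3/2})$.
This is Khasminskii's method \cite{Kh12}, with the Lyapunov function of
\cite{HLL24,HLL25}.

\smallskip
$\bullet$ \textbf{High modes.} Let $r_n$ measure the size of
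$(I-\Pi_n)F(u_m)$, uniformly in $m$. We split $F(u_m)$ into $F(\Pi_Nu_m)$ and a
remainder. The first part ranges over a compact set, so its high modes are
uniformly small. The remainder is controlled by $(I-\Pi_N)u_m$, and hence,
through the equation, by $r_N$. This gives $\lim r_n\le\frac23\lim r_n$, so
$r_n\to0$.

\smallskip
$\bullet$ \textbf{Stability.} One estimate for the difference of two solutions
then gives the Cauchy property of $(u_m)$, uniqueness, and continuous
dependence.

\smallskip
Constructing strong solutions from a Cauchy property of stopped Galerkin
approximations is an idea of Glatt-Holtz and Ziane \cite{GZ09}; see also
\cite{Go24}. In those works the truncation error is small because extra
regularity is available. The second step replaces that regularity, and it is
the point of this paper. It borrows the splitting into a contraction and a
compact part from Darbo's theory of measures of noncompactness \cite{Da55}, and
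its conclusion resembles the flattening property of \cite{KL07}. The exponential
weight in our estimates is the familiar device of Schmalfuss \cite{Sch97}.

Section \ref{sec:pre} fixes the notation. Section \ref{sec:wp} proves Theorem
\ref{th:main}, and Section \ref{sec:long} proves Theorem \ref{th:long0}. Two
elementary product estimates are proved in Section \ref{sec:app}. We write
$a\lesssim b$ for $a\le Cb$ with an absolute constant $C$. Constants $C_R$ may
change from line to line; they depend on $R$, $T$ and the coefficients, but not
on the Galerkin index.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations and definitions}
We give $\mathbb{T}^3=\mathbb{R}^3/(2\pi\mathbb{Z})^3$ its normalized measure and
put $\A=-\Delta$, $\Lambda=\A^{1/2}$. The space $\HH^s$ consists of the real,
mean-zero, divergence-free fields with $|u|_s:=|\Lambda^su|_{L^2}<\infty$, and
$\mathcal P$ is the orthogonal projection onto mean-zero divergence-free fields.
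We abbreviate
\[
V=\HH^{3/2},\quad H=\HH^{1/2},\quad V'=\HH^{-1/2},\qquad
\|u\|=|u|_{3/2},\quad |u|=|u|_{1/2}.
\]
The pairing $\langle f,u\rangle=(\Lambda^{-1/2}f,\Lambda^{3/2}u)_{L^2}$ of $V'$
with $V$ extends the inner product of $H$, and
$\langle\A u,u\rangle=\|u\|^2$. On the Fourier side one sees that
\begin{equation}\label{interp}
|u|\le|u|_1\le\|u\|,\qquad |u|_1^2\le|u|\,\|u\| .
\end{equation}
The symbol $\|\cdot\|_{\LL}$ denotes the Hilbert--Schmidt norm of an operator
with values in $H$, and $h^*$ is the adjoint of such an operator $h$.

Let $\Pi_n$ be the projection onto the Fourier modes $|k|\le n$, and put
$Q_n=I-\Pi_n$ and $\Pi_\infty=I$. These projections are orthogonal in every
$\HH^s$ and commute with $\A$.

Fix $T>0$. The solution space is the Banach space
$\X=C([0,T];H)\cap L^2(0,T;V)$, normed by
\[
\|u\|_{\X}^2=\sup_{t\le T}\En_t(u),\qquad
\En_t(u)=|u(t)|^2+\int_0^t\|u(s)\|^2ds .
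\]
For an adapted process $u$ with paths in $\X$, define the stopping time
\[
\tau_R(u)=\inf\{t\in[0,T]:\En_t(u)\ge R^2\}\wedge T .
\]
If $|u(0)|\le R$, then $\En_t(u)\le R^2$ for all $t\le\tau_R(u)$.

\subsection{Bilinear operators}
Put $B(u,v)=\mathcal P((u\cdot\nabla)v)$ and $B(u)=B(u,u)$. The following lemma
is proved in Subsection \ref{app:B}.

\begin{lemma}\label{lem:B}
We have $|B(u,v)|_{-1/2}\lesssim|u|_1|v|_1$, and there is $\delta_1>0$ such that
\begin{equation}\label{B1}
\langle B(u),u\rangle\le\tfrac12\|u\|^2+\delta_1|u|_1^4|u|^2,\qquad u\in V.
\end{equation}
\end{lemma}

We fix any such $\delta_1$. Applying \eqref{B1} to $-\frac34u$ and multiplying
by $\frac{128}{27}$ gives the form that we shall use:
\begin{equation}\label{B2}
-2\langle B(u),u\rangle\le\tfrac43\|u\|^2+\tfrac{27}{32}\delta_1|u|_1^4|u|^2 .
\end{equation}

\section{Well-posedness}\label{sec:wp}

\subsection{Mathematical framework and main results}\label{sub:frame}
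Let $(\Omega,\mathscr F,(\mathscr F_t),\PP)$ satisfy the usual conditions and
carry the cylindrical Brownian motion $W=((\beta_i),(\hat\beta_i))$ on
$U=l^2\oplus l^2$. Regard
$\sigma(u)=(\mathcal P((\zeta_i\cdot\nabla)u))_{i\ge1}$ and
$g(t,u)=(g_i(t,u))_{i\ge1}$ as operators from $l^2$ to $H$, and set
$G(t,u)=(\sigma(u),g(t,u))$. After projection, \eqref{sNS} reads
\begin{equation}\label{eq}
du+[\A u+B(u)]\,dt=G(t,u)\,dW,\qquad u(0)=x .
\end{equation}

\begin{definition}
A strong solution of \eqref{eq} on the given stochastic basis is an adapted
process with paths in $\X$ which almost surely satisfies the integrated form of
\eqref{eq} in $V'$ for all $t\in[0,T]$.
\end{definition}

All the integrals exist by Lemma \ref{lem:lip} below. It is therefore equivalent
to test the equation against smooth divergence-free fields, as is done in
\cite{HLL25}.

\begin{hypothesis}\label{h:sigma}
The fields $\zeta_i:\mathbb{T}^3\to\mathbb{R}^3$ are $C^1$, and
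\[
\mathcal N_0:=\sum_i|\zeta_i|_{L^\infty}^2<\tfrac18,\qquad
\mathcal N_1:=\sum_i|\Lambda\zeta_i|_{L^\infty}^2<\infty .
\]
\end{hypothesis}

\begin{hypothesis}\label{h:g}
The map $g:[0,T]\times V\to\LL(l^2;H)$ is measurable and $g(t,0)=0$. Moreover:
\begin{enumerate}
\item[$(\mathbf H_g^1)$] For each $R>0$ there is $C_R$ such that, for all $t$
and all $u,v\in V$ with $|u|,|v|\le R$,
\begin{align*}
\|g(t,u)-g(t,v)\|_{\LL}^2\le{}& C_R(1+\|u\|^2+\|v\|^2)|u-v|^2\\
&+C_R(1+\|u\|+\|v\|)|u-v|_1^2 .
\end{align*}
\item[$(\mathbf H_g^2)$] There are $\gamma\in(1,2)$, $\kappa_1\ge\delta_1$ and
$C_0\ge0$ such that, for all $t$ and all $u\in V$,
\[
\kappa_1(|u|_1^4+1)|u|^4+\|g(t,u)\|_{\LL}^2|u|^2
\le C_0|u|^{\gamma+2}+\gamma|g(t,u)^*u|_{l^2}^2 .
\]
\end{enumerate}
\end{hypothesis}

\begin{remark}\label{rem:hyp}
Hypotheses 3.1 and 3.2 of \cite{HLL25} imply ours. They require in addition that
$C_R$ grow polynomially in $R$, that $\kappa_1$ obey a second lower bound
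depending on $\zeta$, that $g$ satisfy a Lyapunov condition $(\mathbf H_g^3)$ in
$\HH^1$, and that $g$ satisfy three growth bounds $(\mathbf H_g^4)$. We use none
of these. In particular, $g$ need not take values in $\HH^1$.
\end{remark}

\begin{remark}\label{rem:ex}
For \eqref{example}, let $\varrho=\sum_i\alpha_i^2<\infty$. Then
$(\mathbf H_g^1)$ follows from \eqref{interp}, and
$\|g(u)\|_{\LL}^2|u|^2=|g(u)^*u|_{l^2}^2=\varrho(1+|u|_1^2)^2|u|^4$. If
$\varrho>\delta_1$, then $(\mathbf H_g^2)$ holds with $\gamma$ close to $2$,
$\kappa_1=(\gamma-1)\varrho$ and $C_0=0$.
\end{remark}

From now on both hypotheses are in force, and $p=2-\gamma\in(0,1)$.

\begin{theorem}\label{th:ex}
For every $x\in H$, equation \eqref{eq} has a strong solution $u(\cdot,x)$, and
any two strong solutions are indistinguishable. Moreover,
\begin{equation}\label{moment}
\sup_{t\le T}\E|u(t,x)|^p+\E\int_0^T\|u(t,x)\|^p\,dt\le C(|x|^p+T),
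\end{equation}
where $C$ depends only on the constants in the hypotheses.
\end{theorem}

If $g$ does not depend on $t$, then $T$ is arbitrary, and uniqueness defines the
solution for all $t\ge0$. In this case put
$\mathcal T_t\varphi(x)=\E\varphi(u(t,x))$.

\begin{theorem}\label{th:feller}
If $x_k\to x$ in $H$, then $u(\cdot,x_k)\to u(\cdot,x)$ in $\X$ in probability.
If $g$ does not depend on $t$, then $\mathcal T_t$ maps $C_b(H)$ into itself, and
\begin{equation}\label{markov}
\E[\varphi(u(t+s,x))\mid\mathscr F_t]=\mathcal T_s\varphi(u(t,x)),
\qquad \varphi\in C_b(H),\ s,t\ge0 .
\end{equation}
In particular, $\mathcal T_{t+s}=\mathcal T_t\mathcal T_s$.
\end{theorem}

\subsection{Estimates of the coefficients}
The next lemma is proved in Subsection \ref{app:sigma}.

\begin{lemma}\label{lem:sigma}
There is a finite constant $c_\sigma\ge0$ such that
\begin{equation}\label{sigma}
\|\sigma(u)\|_{\LL}^2\le\tfrac14\|u\|^2+c_\sigma|u|^2,\qquad u\in V.
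\end{equation}
\end{lemma}

We treat the convection term and the noise together, as one map
\[
F(t,u)=(-B(u),G(t,u))\quad\text{with values in}\quad \Y=V'\times\LL(U;H).
\]
Acting on both components, the $\Pi_n$ are orthogonal projections of the Hilbert
space $\Y$ which increase strongly to the identity. We usually write $F(u)$ for
$F(t,u)$.

\begin{lemma}\label{lem:lip}
For each $R>0$ there is $K_R$ such that, for all $t$ and all $u,v\in V$ with
$|u|,|v|\le R$,
\begin{equation}\label{lip}
\|F(t,u)-F(t,v)\|_{\Y}^2\le\tfrac13\big(\|u-v\|^2+\psi_R(u,v)|u-v|^2\big),
\end{equation}
where $\psi_R(u,v)=K_R(1+\|u\|^2+\|v\|^2)$. Consequently,
\begin{equation}\label{growth}
\|F(t,u)\|_{\Y}^2\le C_R(1+\|u\|^2)\qquad\text{for }|u|\le R,
\end{equation}
and $F:\X\to L^2(0,T;\Y)$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
Let $z=u-v$ and $S=1+\|u\|+\|v\|$. Since $B(u)-B(v)=B(u,z)+B(z,v)$, Lemma
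\ref{lem:B} and \eqref{interp} give
$|B(u)-B(v)|_{-1/2}^2\lesssim RS|z|\,\|z\|$. Adding \eqref{sigma} for $z$ and
$(\mathbf H_g^1)$, and using \eqref{interp} again, we get
\[
\|F(u)-F(v)\|_{\Y}^2\le\tfrac14\|z\|^2+C_RS|z|\,\|z\|+C_RS^2|z|^2 .
\]
Young's inequality yields \eqref{lip}. Taking $v=0$ gives \eqref{growth}, and
integrating \eqref{lip} in time gives the last assertion.
\end{proof}

Let $f=(f_0,f_1)$ be progressively measurable with paths in $L^2(0,T;\Y)$. We
say that an adapted process $z$ with paths in $\X$ \emph{has forcing} $f$ if
\[
dz+\A z\,dt=f_0\,dt+f_1\,dW .
\]
Thus a strong solution is a process $u$ with forcing $F(u)$ and $u(0)=x$.

\subsection{Energy estimates}
The Galerkin approximation $u_n=u_n(\cdot,x)$ is the solution in $\Pi_nH$ of
\begin{equation}\label{gal}
du_n+[\A u_n+\Pi_nB(u_n)]\,dt=\Pi_nG(t,u_n)\,dW,\qquad u_n(0)=\Pi_nx .
\end{equation}
By \eqref{lip}, the coefficients of this finite-dimensional equation are locally
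Lipschitz, uniformly in $t$, and they vanish at $0$. Hence it has a unique
solution up to an explosion time.

\begin{lemma}[Lyapunov bound]\label{lem:lyap}
The process $u_n$ does not explode. With $c=5p/24$ and a constant $C_1$
independent of $n$ and $x$, we have, for $t\le T$ and $R>|x|$,
\begin{gather}
\E|u_n(t)|^p+c\,\E\int_0^t\|u_n\|^p\,ds\le|x|^p+C_1t,\label{lyap1}\\
\PP(\tau_R(u_n)<T)\le\frac{|x|^p+C_1T}{cR^p}.\label{lyap2}
\end{gather}
\end{lemma}

\begin{proof}
If $\Pi_nx=0$, then $u_n\equiv0$. Otherwise write $u=u_n$ and
$\tau_R=\tau_R(u_n)$. Up to time $\tau_R$ the coefficients of \eqref{gal} are
bounded by $C_{n,R}|u|$. Hence $\log|u|$ has bounded It\^o coefficients, and $u$
does not reach $0$. We may therefore apply It\^o's formula to $|u|^p$, which
gives $d|u|^p=\frac p2|u|^{-\gamma}D\,dt+dM$ with
\[
D=-2\|u\|^2-2\langle B(u),u\rangle+\|\Pi_nG(t,u)\|_{\LL}^2
-\gamma\frac{|G(t,u)^*u|_U^2}{|u|^2}
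\]
and $dM=p|u|^{-\gamma}\langle u,G(t,u)\,dW\rangle$. The integrand of $M$ is
bounded up to $\tau_R$. We have $|G^*u|_U\ge|g^*u|_{l^2}$. So \eqref{B2},
\eqref{sigma} and $(\mathbf H_g^2)$, together with $\kappa_1\ge\delta_1$ and
$|u|_1\ge|u|$, give
\begin{align*}
D&\le-\tfrac5{12}\|u\|^2-\tfrac5{32}\delta_1|u|^6+(c_\sigma-\kappa_1)|u|^2
+C_0|u|^\gamma\\
&\le-\tfrac5{12}\|u\|^2+C_1|u|^\gamma .
\end{align*}
The second inequality holds for some $C_1\ge0$ because $\gamma<2<6$. If $C_0=0$
and $\kappa_1\ge c_\sigma$, it holds with $C_1=0$. Thus
\begin{equation}\label{lyap3}
d|u|^p+c|u|^{-\gamma}\|u\|^2dt\le C_1\,dt+dM .
\end{equation}
Let $Z_t=|u(t)|^p+c\int_0^t|u|^{-\gamma}\|u\|^2ds$. By \eqref{lyap3},
$\E Z_{t\wedge\tau_R}\le|x|^p+C_1t$. Since $|u|\le R$ up to $\tau_R$, on the
event $\{\tau_R<T\}$ we have
$Z_{\tau_R}\ge cR^{-\gamma}\En_{\tau_R}(u)=cR^p$. This proves \eqref{lyap2}, and
letting $R\to\infty$ excludes explosion. Finally, \eqref{lyap1} follows from
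Fatou's lemma and $|u|^{-\gamma}\|u\|^2\ge\|u\|^p$.
\end{proof}

Our only other energy estimate is linear.

\begin{lemma}\label{lem:lin}
Let $z$ have forcing $f$ and a deterministic initial value. Let $\psi\ge0$ be
progressively measurable with integrable paths, and put
$w(t)=\exp(-\int_0^t\psi\,ds)$. Then, for every stopping time $\tau\le T$,
\[
\E\Big[w(\tau)|z(\tau)|^2+\int_0^\tau w\big(\|z\|^2+\psi|z|^2\big)dt\Big]
\le|z(0)|^2+\E\int_0^\tau w\|f\|_{\Y}^2\,dt .
\]
\end{lemma}

\begin{proof}
Let $z_k=\Pi_kz$. The finite-dimensional It\^o formula and
$2\langle f_0,z_k\rangle\le|f_0|_{-1/2}^2+\|z_k\|^2$ give
\[
d(w|z_k|^2)+w\big(\|z_k\|^2+\psi|z_k|^2\big)dt\le w\|f\|_{\Y}^2\,dt+dM_k
\]
with a continuous local martingale $M_k$. Localization and Fatou's lemma prove
the inequality with $z_k$ in place of $z$ on the left. Now let $k\to\infty$ and
use monotone convergence.
\end{proof}

\subsection{High modes of the approximating sequence}

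\begin{lemma}\label{lem:tail}
Fix $x\in H$ and $R>|x|$, and let $u_m=u_m(\cdot,x)$. Then
\[
\lim_{n\to\infty}\ \sup_{m\in\mathbb N}\
\E\int_0^{\tau_R(u_m)}\|Q_nF(u_m)\|_{\Y}^2\,dt=0 .
\]
\end{lemma}

\begin{proof}
Put $\tau^m=\tau_R(u_m)$, $\psi_m=\psi_R(u_m,u_m)$ and
$w_m(t)=\exp(-\int_0^t\psi_m\,ds)$. On $[0,\tau^m]$ we have
\begin{equation}\label{weight}
b_R:=e^{-K_R(T+2R^2)}\le w_m\le1 .
\end{equation}
It is therefore enough to show that
\[
r_n:=\sup_m\E\int_0^{\tau^m}w_m\|Q_nF(u_m)\|_{\Y}^2\,dt
\]
tends to $0$. These numbers are finite by \eqref{growth}, and they decrease to
some $r\ge0$.

Fix $N$. The process $Q_Nu_m$ starts at $Q_N\Pi_mx$ and has forcing
$Q_N\Pi_mF(u_m)$. By Lemma \ref{lem:lin},
\begin{equation}\label{tail1}
\E\int_0^{\tau^m}w_m\big(\|Q_Nu_m\|^2+\psi_m|Q_Nu_m|^2\big)dt\le|Q_Nx|^2+r_N .
\end{equation}
Next, define the deterministic function
\[
\omega_{n,N}(t)=\sup\big\{\|Q_nF(t,y)\|_{\Y}^2:\ y\in\Pi_NH,\ |y|\le R\big\}.
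\]
The supremum is over a compact set on which $F(t,\cdot)$ is continuous. Hence
$\omega_{n,N}$ is measurable, and $\omega_{n,N}(t)\to0$ as $n\to\infty$ by Dini's
theorem. By \eqref{growth}, it is bounded uniformly in $n$ and $t$. Therefore
$\int_0^T\omega_{n,N}\,dt\to0$ as $n\to\infty$.

Now apply \eqref{lip} to the pair $u_m,\Pi_Nu_m$, noting that
$\psi_R(u_m,\Pi_Nu_m)\le\psi_m$. On $[0,\tau^m]$ we obtain
\begin{align*}
\|Q_nF(u_m)\|_{\Y}^2
&\le2\|F(u_m)-F(\Pi_Nu_m)\|_{\Y}^2+2\|Q_nF(\Pi_Nu_m)\|_{\Y}^2\\
&\le\tfrac23\big(\|Q_Nu_m\|^2+\psi_m|Q_Nu_m|^2\big)+2\omega_{n,N}.
\end{align*}
Multiply by $w_m$, integrate, use \eqref{tail1}, and take the supremum over $m$:
\[
r_n\le\tfrac23\big(|Q_Nx|^2+r_N\big)+2\int_0^T\omega_{n,N}\,dt .
\]
Letting first $n\to\infty$ and then $N\to\infty$ gives $r\le\frac23r$. Hence
$r=0$.
\end{proof}

\subsection{Stability}

\begin{lemma}\label{lem:stab}
Let $1\le n\le m\le\infty$. Suppose that $u$ has forcing $\Pi_mF(u)$, that $v$
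has forcing $\Pi_nF(v)$, and that $u(0),v(0)$ are deterministic with
$|u(0)|,|v(0)|<R$. Then, for every $\eps>0$,
\begin{multline*}
\PP(\|u-v\|_{\X}>\eps)\le\PP(\tau_R(u)<T)+\PP(\tau_R(v)<T)\\
+\frac{C_R}{\eps^2}\Big(|u(0)-v(0)|^2
+\E\int_0^{\tau_R(u)}\|(\Pi_m-\Pi_n)F(u)\|_{\Y}^2\,dt\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $z=u-v$, $\psi=\psi_R(u,v)$ and
$\tau=\tau_R(u)\wedge\tau_R(v)\wedge\tau_\eps(z)$. The forcing of $z$ is the
orthogonal sum
\[
f=\Pi_n(F(u)-F(v))+e,\qquad e=(\Pi_m-\Pi_n)F(u).
\]
By \eqref{lip}, on $[0,\tau]$ we have
$\|f\|_{\Y}^2\le\frac13(\|z\|^2+\psi|z|^2)+\|e\|_{\Y}^2$. Apply Lemma
\ref{lem:lin}. The integral of $\|z\|^2+\psi|z|^2$ up to $\tau$ is bounded, so
the first term can be absorbed on the left. As in \eqref{weight}, the weight
satisfies $b_R\le w\le1$ on $[0,\tau]$. Hence
\[
\tfrac23b_R\,\E\,\En_\tau(z)\le|z(0)|^2+\E\int_0^\tau\|e\|_{\Y}^2\,dt .
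\]
If $\|z\|_{\X}>\eps$ and $\tau_R(u)=\tau_R(v)=T$, then $\tau=\tau_\eps(z)$ and
$\En_\tau(z)\ge\eps^2$. Markov's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{th:ex}}

\noindent\textbf{Existence.}
Apply Lemma \ref{lem:stab} to $u_m$ and $u_n$, with $m\ge n$ and $R>|x|$. We have
$|u_m(0)-u_n(0)|\le|Q_nx|$ and
$\|(\Pi_m-\Pi_n)F(u_m)\|_{\Y}\le\|Q_nF(u_m)\|_{\Y}$. By Lemma \ref{lem:tail} and
\eqref{lyap2},
\[
\limsup_{n\to\infty}\ \sup_{m\ge n}\PP(\|u_m-u_n\|_{\X}>\eps)
\le\frac{2(|x|^p+C_1T)}{cR^p}.
\]
Since $R$ is arbitrary, $(u_n)$ is Cauchy in probability in $\X$. Its limit $u$
is adapted and has paths in $\X$. By the last assertion of Lemma \ref{lem:lip},
\[
\Pi_nF(u_n)-F(u)=\Pi_n(F(u_n)-F(u))-Q_nF(u)\longrightarrow0
\]
in $L^2(0,T;\Y)$ in probability. Also $\A u_n\to\A u$ in $L^2(0,T;V')$ in
probability. Recall that stochastic integrals converge uniformly in probability
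when their integrands converge in $L^2(0,T;\LL(U;H))$ in probability. Thus every
term in the integrated form of \eqref{gal} converges in $C([0,T];V')$ in
probability, and $u$ is a strong solution. The bound \eqref{moment} follows from
\eqref{lyap1} by Fatou's lemma along an almost surely convergent subsequence.

\smallskip
\noindent\textbf{Uniqueness.}
Let $u,v$ be strong solutions starting at $x$. Lemma \ref{lem:stab} with
$m=n=\infty$ gives
\[
\PP(\|u-v\|_{\X}>\eps)\le\PP(\tau_R(u)<T)+\PP(\tau_R(v)<T).
\]
The right side tends to $0$ as $R\to\infty$, because the paths lie in $\X$.
Hence $u=v$. \qed

\subsection{Proof of Theorem \ref{th:feller}}
For finite $n$ and $|x|,|y|<R$, Lemma \ref{lem:stab} with $m=n$ and
\eqref{lyap2} give
\begin{equation}\label{equi}
\PP(\|u_n(\cdot,x)-u_n(\cdot,y)\|_{\X}>\eps)
\le\frac{|x|^p+|y|^p+2C_1T}{cR^p}+\frac{C_R}{\eps^2}|x-y|^2 .
\end{equation}
Letting $n\to\infty$, we get the same bound for $u$. Taking $y=x_k$, and letting
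$k\to\infty$ and then $R\to\infty$, proves continuity in probability.

Suppose that $g$ does not depend on $t$, and let $\varphi\in C_b(H)$. Bounded
convergence gives $\mathcal T_t\varphi\in C_b(H)$. Put
$\mathcal T_s^n\varphi(y)=\E\varphi(u_n(s,y))$. The finite-dimensional equation
\eqref{gal} has the Markov property
\begin{equation}\label{markovn}
\E[\varphi(u_n(t+s,x))\mid\mathscr F_t]=\mathcal T_s^n\varphi(u_n(t,x)).
\end{equation}
If $y_n\to y$ in $H$, then \eqref{equi} and the convergence of $u_n(\cdot,y)$
show that $u_n(\cdot,y_n)\to u(\cdot,y)$ in probability. Hence
$\mathcal T_s^n\varphi(y_n)\to\mathcal T_s\varphi(y)$. Choose a subsequence along
which $u_n(\cdot,x)\to u(\cdot,x)$ almost surely. Along it, the right side of
\eqref{markovn} converges almost surely to the right side of \eqref{markov}, and
the left side converges in $L^1(\Omega)$ to the left side of \eqref{markov}.
This proves \eqref{markov}, which extends to bounded Borel $\varphi$ by a
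monotone class argument. Taking expectations gives the semigroup property. \qed

\smallskip
This completes the proof of Theorem \ref{th:main}.

\section{Long-time behavior}\label{sec:long}

\subsection{Main results}

\begin{theorem}\label{th:long}
Assume Hypotheses \ref{h:sigma} and \ref{h:g}, with $g$ independent of $t$.
Suppose that $(\mathbf H_g^2)$ holds with $C_0=0$ and
$\kappa_1\ge\max\{\delta_1,c_\sigma\}$, where $c_\sigma$ is any constant for
which \eqref{sigma} holds. Let $0<\kappa<c=5p/24$. Then for each $x\in H$ there
is an almost surely finite random time $\tau$ such that
\[
|u(t,x)|^p\le e^{-\kappa t}|x|^p\qquad\text{for all }t\ge\tau .
\]
The Dirac mass at $0$ is the only invariant probability measure of
$(\mathcal T_t)$.
\end{theorem}

\begin{remark}\label{rem:const}
Theorems 1.2 and 1.3 of \cite{HLL25} assume the same bound on $\kappa_1$, with
an explicit value of $c_\sigma$ taken from Lemma 3.3 of that paper. The
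derivation of this value applies the Leibniz rule to $\Lambda^{1/2}$ without a
remainder, and we have not confirmed it. We therefore recover those two theorems
only up to the value of $c_\sigma$. Theorem \ref{th:main} is not affected, since
its proof uses only that $c_\sigma$ is finite.
\end{remark}

\subsection{Proof of decay estimates}
We may assume $x\ne0$, since $u(\cdot,0)\equiv0$. Now \eqref{lyap3} holds with
$C_1=0$, and $|u_n|^{-\gamma}\|u_n\|^2\ge|u_n|^p$. Hence $e^{ct}|u_n(t)|^p$ is
bounded above by a nonnegative local martingale starting at $|x|^p$. The maximal
inequality gives
\[
\PP\Big(\sup_{t\le T}e^{ct}|u_n(t)|^p>L\Big)\le|x|^p/L .
\]
Letting $n$, $T$ and $L$ tend to infinity in this order, we find that
$\Xi:=\sup_{t\ge0}e^{ct}|u(t,x)|^p$ is almost surely finite. The estimate follows
with $\tau=(c-\kappa)^{-1}\log(\Xi/|x|^p)$. \qed

\subsection{Proof of ergodicity}
The Dirac mass at $0$ is invariant because $u(\cdot,0)\equiv0$. For
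$\varphi\in C_b(H)$, the decay estimate gives
$\mathcal T_t\varphi(x)\to\varphi(0)$ for every $x$. If $\mu$ is invariant, then
$\int\varphi\,d\mu=\int\mathcal T_t\varphi\,d\mu\to\varphi(0)$, so $\mu$ is that
Dirac mass. \qed

\section{Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:B}}\label{app:B}
The Sobolev embeddings $\HH^1\subset L^6$ and $\HH^{1/2}\subset L^3$ give, for
$\phi\in\HH^{1/2}$,
\[
|((u\cdot\nabla)v,\phi)_{L^2}|\le|u|_{L^6}|\nabla v|_{L^2}|\phi|_{L^3}
\lesssim|u|_1|v|_1|\phi|_{1/2}.
\]
This is the first assertion. Together with \eqref{interp}, it implies
\[
\langle B(u),u\rangle\lesssim|u|_1^2\|u\|\le|u|_1|u|^{1/2}\|u\|^{3/2}.
\]
Young's inequality with exponents $4$ and $4/3$ gives \eqref{B1}. \qed

\subsection{Proof of Lemma \ref{lem:sigma}}\label{app:sigma}
Write $D_hf=f(\cdot+h)-f$. By Parseval's identity and scaling in $h$, there is
an absolute constant $a>0$ such that
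\begin{equation}\label{gagliardo}
|\Lambda^{1/2}f|_{L^2}^2=a\int_{\mathbb{R}^3}|D_hf|_{L^2}^2\,\frac{dh}{|h|^4}.
\end{equation}
Morrey's inequality and the boundedness of the Riesz transforms on
$L^{12}(\mathbb{T}^3)$ (see \cite[Chapter VII]{SW71}) give
\[
|D_h\zeta_i|_{L^\infty}\lesssim\min\{1,|h|^{3/4}\}|\nabla\zeta_i|_{L^{12}}
\lesssim\min\{1,|h|^{3/4}\}|\Lambda\zeta_i|_{L^\infty}.
\]
Since
$D_h((\zeta_i\cdot\nabla)u)=\zeta_i(\cdot+h)\cdot D_h\nabla u
+D_h\zeta_i\cdot\nabla u$, it follows that
\[
|D_h((\zeta_i\cdot\nabla)u)|_{L^2}^2
\le2|\zeta_i|_{L^\infty}^2|D_h\nabla u|_{L^2}^2
+C\min\{1,|h|^{3/2}\}|\Lambda\zeta_i|_{L^\infty}^2|u|_1^2 .
\]
The function $\min\{1,|h|^{3/2}\}|h|^{-4}$ is integrable on $\mathbb{R}^3$, and
$\mathcal P$ does not increase $|\Lambda^{1/2}\cdot|_{L^2}$. Using
\eqref{gagliardo}, summing over $i$ and applying \eqref{interp}, we obtain
\[
\|\sigma(u)\|_{\LL}^2\le2\mathcal N_0\|u\|^2+C\mathcal N_1|u|\,\|u\| .
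\]
As $2\mathcal N_0<\frac14$, Young's inequality gives \eqref{sigma}. \qed

\end{document}
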